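\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\br}{\mathfrak{br}_{(X,Q)}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\emdim}{emdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The exceptional curve of a birational projection]
{On the exceptional curve of a birational projection into a plane: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be the reduced exceptional curve of a birational morphism from a normal complex surface to a non-singular one. Fern\'andez-S\'anchez proved that the embedding dimension of $L$ at a point is the number of components of $L$ through that point. We give a short proof based on unique factorisation and the pigeonhole principle. It needs no resolution of singularities, intersection theory or cohomology. His results on Cartier divisors with prescribed intersection multiplicities and on minimal singularities are also recovered.
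\end{abstract}

\maketitle

\section{Introduction}

A normal surface singularity $(X,Q)$ is \emph{sandwiched} if it admits a birational morphism $\pi$ to a non-singular surface $S$. Near $Q$, such a projection is the blowing-up of a complete ideal (see \cite{Spi}). Let $L$ be the reduced curve contracted by $\pi$, and let $s$ be the number of its irreducible components through $Q$. The main theorem of Fern\'andez-S\'anchez \cite[Theorem 3.5]{FS} is the equality
\begin{equation}\label{eq:main}
\dim_{\CC}(\m_{L,Q}/\m_{L,Q}^2)=s.
\end{equation}

The purpose of this note is to derive (\ref{eq:main}) from one observation. A component $L_i$ of $L$ is crossed transversally by uncountably many curve germs. The image of each germ in $S$ has an equation, and the orders of that equation along the components of $L$ form a vector of integers. There are only countably many such vectors, so two disjoint germs give the same one. The quotient of their equations is then a coordinate on $L_i$ and is constant on the other components. These functions present $(L,Q)$ as a union of coordinate axes.

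We know of two earlier proofs. The one in \cite{FS} constructs Cartier divisors by repeated unloading on clusters of infinitely near points, controlled by an analysis of chains in the dual graph. The shorter one is cohomological. One dominates $X$ by a sequence of point blowing-ups of $S$, computes the cohomology of each, and obtains $R^1\pi_*\OO_X=0$ from the Leray spectral sequence (see \cite[\S 1]{Lip}). The vanishing of $R^2\pi_*$ gives $H^1(L,\OO_L)=0$. It then remains to determine the singularities of curves with this property, as is done in the appendix on reduced fibres in \cite{BB}. The present proof uses none of these steps, and no birational model other than $X$.

Several of its ingredients are known. Transversal germs over a complete base are a standard tool (see \cite[Lemma 3.4.4]{VdB}). Abhyankar and Artal Bartolo \cite{AA} use quotients of products of their equations to obtain functions with prescribed degrees on the exceptional curves of a sequence of point blowing-ups (see also \cite{AV}); this is the closest precedent for Lemma \ref{coord}. The principle that a small divisor class group forces exceptional curves to be rational goes back to Mumford \cite{Mum} (see also \cite{Lip}). Our contribution is to produce the functions by counting, directly on the singular surface, and to read off the results of \cite{FS} from them.

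Section 2 fixes the setting and constructs the transversal germs. In section 3 we prove (\ref{eq:main}) (Theorem \ref{tangent}); everything after that proof is an application. We first obtain the Cartier divisors of \cite[Theorem 3.1]{FS} from an explicit equation (Theorem \ref{cartier}). In section 4 we use the tangent cone to recover the bounds
\[
s\leq \br+1\leq \mult_Q(X)+1,
\]
where $\br$ is the number of branches of a generic hypersurface section of $(X,Q)$, and the characterisation of minimal singularities in \cite[Theorem 4.10]{FS} (Theorem \ref{minimal}). The formulas of \cite{FS} that are stated in terms of base points are not discussed.

\section{Preliminaries}

We work over $\CC$. As in \cite{FS}, curves on a surface are effective Weil divisors.

\subsection{Birational projections}\label{setting}
Let $(R,\m)$ be a two-dimensional regular local $\CC$-algebra with residue field $\CC$, and let $O$ be the closed point of $S=\Spec(R)$. Let $I\subset R$ be a complete (that is, integrally closed) $\m$-primary ideal, and let
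\[
\pi:X=Bl_I(S)\longrightarrow S
\]
be its blowing-up. The surface $X$ is normal, by Zariski's theorem that the powers of $I$ are complete \cite[Appendix 5]{ZS}. The reduced fibre $L=\pi^{-1}(O)_{\rm red}$ is a projective curve over $\CC$, with irreducible components $L_1,\ldots,L_n$, and $\pi$ maps $X\setminus L$ isomorphically onto $S\setminus\{O\}$. Since $\pi$ is proper, every non-empty closed subset of $X$ meets $L$. Points of $L$ will always be closed points.

This setting covers every birational projection of a normal surface singularity. Indeed, the local ring of the singularity is then a localisation of a ring $R[a_1/a_0,\ldots,a_r/a_0]$, where the $a_k\in R$ have no common factor, and one takes for $I$ the integral closure of $(a_0,\ldots,a_r)$.

The extension of a complete $\m$-primary ideal to the completion $\widehat R$ is again complete \cite[Lemma 9.1.1]{HS}. Replacing $(R,I)$ by $(\widehat R,I\widehat R)$ changes neither $L$ nor the completed local rings of $X$ at the points of $L$. \emph{We therefore assume that the local ring $R$ is complete.} Only Theorem \ref{cartier} requires a return to the original ring, and this is done in its proof.

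We write $\dv(f)$ for the divisor on $X$ of a rational function $f$. By normality, $f$ is regular at every point near which $\dv(f)$ is effective, and $X$ has only finitely many singular points.

\subsection{Transversal germs}\label{germs}
Let $L_i^{\circ}$ be the set of points of $L_i$ at which both $X$ and $L$ are non-singular. It omits finitely many points of a complex curve, so it is \emph{uncountable}.

For $a\in L_i^{\circ}$, choose $u_a\in\OO_{X,a}$ restricting to a local parameter of $L_i$ at $a$. Then $u_a\in\m_{X,a}\setminus\m_{X,a}^2$, so $u_a$ is a prime element of the regular local ring $\OO_{X,a}$. Let $\gamma_a$ be the prime divisor of $X$ that it defines. As $\gamma_a$ is not a component of $L$, the proper morphism $\gamma_a\to S$ has finite fibres and is therefore finite. A domain which is finite over a complete local ring is local. Hence $\gamma_a$ has just one closed point, that is,
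\begin{equation}\label{eq:germ}
\gamma_a\cap L=\{a\}.
\end{equation}

\section{The tangent space to the exceptional curve}

Fix a point $Q\in L$, and number the components of $L$ so that those through $Q$ are $L_1,\ldots,L_s$.

\begin{thm}[{\cite[Theorem 3.5]{FS}}]\label{tangent}
The curves $L_1,\ldots,L_s$ are smooth, and the tangent space to $L$ at $Q$ is the direct sum of their tangent lines. In particular,
\[
\dim(\m_{L,Q}/\m_{L,Q}^2)=s\leq \dim(\m_{X,Q}/\m_{X,Q}^2).
\]
\end{thm}

The proof rests on a single lemma.

\begin{lem}\label{coord}
For each $i\in\{1,\ldots,n\}$ there is a morphism $t_i:X\to\PP^1$ which restricts to an isomorphism $L_i\to\PP^1$ and is constant on each $L_j$ with $j\neq i$.
\end{lem}

\begin{proof}
Let $a\in L_i^{\circ}$. Since $R$ is factorial, the prime divisor $\pi(\gamma_a)$ of $S$ has an equation $f_a\in R$. Since $\pi$ is an isomorphism outside $L$,
\[
\dv(f_a)=\gamma_a+Z_a,\qquad Z_a\in\ZZ L_1\oplus\cdots\oplus\ZZ L_n.
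\]
This group is countable and $L_i^{\circ}$ is not, so $Z_a=Z_b$ for two distinct points $a,b\in L_i^{\circ}$. Put $t_i=f_a/f_b$. Then
\[
\dv(t_i)=\gamma_a-\gamma_b .
\]
By (\ref{eq:germ}), the closed set $\gamma_a\cap\gamma_b$ does not meet $L$, so it is empty. By normality, $t_i$ is regular outside $\gamma_b$ and $1/t_i$ is regular outside $\gamma_a$. Thus $t_i$ is a morphism to $\PP^1$.

For $j\neq i$, the projective curve $L_j$ does not meet $\gamma_b$, so $t_i$ is regular, hence constant, on it. On $L_i$ the only pole of $t_i$ is $b$. This pole is simple, because $1/t_i$ and $u_b$ have the same divisor near $b$ and so differ by a unit. Therefore $t_i:L_i\to\PP^1$ is finite of degree one. As $\PP^1$ is normal, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
By the lemma, each $L_i$ is smooth. For $i\leq s$, compose $t_i$ with an automorphism of $\PP^1$ so that $t_i(Q)=0$. Then $t_i$ is a local parameter of $L_i$ at $Q$, and it vanishes identically on the other components through $Q$. Consider the restriction map
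\[
\rho:\m_{L,Q}\longrightarrow \m_{L_1,Q}\oplus\cdots\oplus\m_{L_s,Q}.
\]
It is injective because $L$ is reduced. It is surjective because it maps $t_i\OO_{L,Q}$ onto the $i$-th summand. It respects products, so it maps $\m_{L,Q}^2$ onto $\bigoplus_i\m_{L_i,Q}^2$. Hence
\[
\m_{L,Q}/\m_{L,Q}^2\cong\bigoplus_{i=1}^s\m_{L_i,Q}/\m_{L_i,Q}^2\cong\CC^s,
\]
which is the dual of the assertion on tangent spaces. The inequality holds because $\OO_{L,Q}$ is a quotient of $\OO_{X,Q}$.
\end{proof}

Following Koll\'ar \cite[3.4.1]{Kol}, a singularity $(V,P)$ is called \emph{minimal} when it is reduced and Cohen--Macaulay, has reduced tangent cone, and satisfies $\emdim_P(V)=\mult_P(V)+\dim_P(V)-1$.

\begin{cor}[{\cite[Corollary 3.8]{FS}}]
Every singularity of $L$ is minimal.
\end{cor}

\begin{proof}
The map $\rho$ identifies $\m_{L,Q}^k$ with $\bigoplus_i\m_{L_i,Q}^k$ for all $k\geq1$. So the tangent cone of $L$ at $Q$ has coordinate ring $\CC[t_1,\ldots,t_s]/(t_it_j: i\neq j)$. This ring is reduced, and its multiplicity and embedding dimension both equal $s$. Finally, reduced curves are Cohen--Macaulay.
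\end{proof}

\begin{example}
The quadric cone $t_1t_2=t_3(t_1-t_2)$ in $\CC^3$ projects birationally to the plane by $x=t_1t_2$, $y=t_1^2t_2$. The reduced fibre over the origin is the union of the three coordinate axes. The inverse map
\[
t_1=\frac{y}{x},\qquad t_2=\frac{x^2}{y},\qquad t_3=\frac{x^2y}{y^2-x^3}
\]
displays the functions used above. They come from a pencil of lines, a pencil of parabolas and a pencil of cusps.
\end{example}

\subsection{Cartier divisors with given intersection multiplicities}
We keep the normalisation $t_1(Q)=\cdots=t_s(Q)=0$. If an effective Cartier divisor $D$ does not contain $L_i$, then $[D,L_i]_Q$ is the order at $Q$ of the restriction to $L_i$ of a local equation of $D$.

\begin{thm}[{\cite[Theorem 3.1]{FS}}]\label{cartier}
Let $\alpha_1,\ldots,\alpha_s$ be positive integers. Whether or not $R$ is complete, some curve $C$ on $S$ has a strict transform $\widetilde C$ on $X$ which is Cartier, meets $L$ only at $Q$, and satisfies $[\widetilde C,L_i]_Q=\alpha_i$ for $i=1,\ldots,s$.
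\end{thm}

\begin{proof}
Suppose first that $R$ is complete, and put
\[
h=t_1^{\alpha_1}+\cdots+t_s^{\alpha_s}.
\]
This function is regular at $Q$ and restricts to $t_i^{\alpha_i}$ on $L_i$ for $i\leq s$.

Let $P\in L$, $P\neq Q$. We claim that exactly one of the values $t_1(P),\ldots,t_s(P)\in\PP^1$ is different from $0$. This is clear if $P\in L_1\cup\cdots\cup L_s$. Otherwise, let $N$ be the connected component of $L_{s+1}\cup\cdots\cup L_n$ containing $P$. The curve $L$ is connected by Zariski's connectedness theorem, so $N$ meets $L_1\cup\cdots\cup L_s$, necessarily at a point other than $Q$. As $t_1,\ldots,t_s$ are constant on $N$, the claim follows.

If $t_i(P)\neq0$, then $1/t_i$ is regular at $P$, and $h/t_i^{\alpha_i}$ is regular at $P$ with value $1$. So $1/h$ is regular at $P$. The divisor of zeros $D$ of $h$ therefore meets $L$ only at $Q$, where it has the local equation $h$. Thus $D$ is Cartier, has no exceptional component, and satisfies $[D,L_i]_Q=\alpha_i$. Take $C=\pi_*D$.

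For general $R$, construct $D$ on $\widehat X=X\times_S\Spec(\widehat R)$, and let $F\in\widehat R$ be an equation of its direct image. Then $\dv(F)=D+Z$, where $Z$ is effective, exceptional and Cartier. Choose $k$ at least as large as every coefficient of $Z$, so that $\m^k\OO_{\widehat X}\subset\OO_{\widehat X}(-Z)$, and choose $F'\in R$ with $F'-F\in\m^{k+1}\widehat R$. If $z$ is a local equation of $Z$, then $F'/z$ is regular and agrees with $F/z$ on $L$. Hence $D'=\dv(F')-Z$ is an effective Cartier divisor which cuts out the same subscheme of $L$ as $D$ does.

Let $C$ be the curve $F'=0$ on $S$. The subschemes $\widetilde C\subset X$ and $D'\subset\widehat X$ are the schematic closures of $\{F'=0\}\setminus L$ in the two surfaces. Since $\widehat X\to X$ is flat, the ideal of $\widetilde C$ pulls back to that of $D'$. By faithful flatness it is invertible, and $\widetilde C\cap L=D'\cap L$ as schemes.
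\end{proof}

\section{The number of exceptional components}

In this section $Q$ is a singular point of $X$, and $e=\mult_Q(X)$. The bounds of \cite[\S 4]{FS} come from comparing Theorem \ref{tangent} with the degree of the tangent cone.

\begin{prop}\label{bound}
We have $s\leq\br+1\leq e+1$. If $s=e+1$, then $(X,Q)$ is minimal.
\end{prop}

\begin{proof}
Let $T$ be the projectivised tangent cone of $X$ at $Q$, a curve of degree $e$. It is the exceptional fibre of the blowing-up of the normal point $Q$, so it is connected. Let $d\leq e$ be the degree of $T_{\rm red}$. An irreducible projective curve spans a linear space of dimension at most its degree. Adding the components of $T_{\rm red}$ one at a time, each meeting an earlier one, we see that $T_{\rm red}$ spans a space of dimension at most $d$. By Theorem \ref{tangent}, the tangent lines to $L_1,\ldots,L_s$ are linearly independent points of $T_{\rm red}$. Hence $s\leq d+1$.

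A generic hyperplane meets $T_{\rm red}$ in $d$ distinct points. The strict transform of the corresponding section of $X$ passes through all of them, so this section has at least $d$ branches. It has at most $e$ branches, since its multiplicity is $e$. Thus $d\leq\br\leq e$, and the inequalities follow.

Now let $s=e+1$. Then $d=e$, so the tangent cone is generically reduced, and $\emdim_Q(X)\geq e+1$ by Theorem \ref{tangent}. A two-dimensional Cohen--Macaulay local ring of multiplicity $e$ has embedding dimension at most $e+1$ \cite{Abh}, and in the case of equality its associated graded ring is Cohen--Macaulay \cite{Sal}. This applies to the normal ring $\OO_{X,Q}$. So $\emdim_Q(X)=e+1$, and the tangent cone, being Cohen--Macaulay and generically reduced, is reduced.
\end{proof}

In the last statement, singularities are taken up to analytic isomorphism. The construction in its proof is that of \cite[Part II]{Spi} and \cite{FS}, and we include it only for completeness.

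\begin{thm}[{\cite[Theorem 4.10]{FS}}]\label{minimal}
A normal surface singularity $(X,Q)$ of multiplicity $e$ is minimal if and only if some birational projection of it to a non-singular surface contracts exactly $e+1$ branches through $Q$.
\end{thm}

\begin{proof}
Each $L_i$ is smooth, so the number of contracted branches is $s$. Proposition \ref{bound} therefore gives the ``if'' part.

Conversely, a minimal singularity is rational with reduced fundamental cycle \cite[3.4.10]{Kol}. By \cite{Art66}, the exceptional curve $E=\sum_v E_v$ of its minimal resolution is then a tree of smooth rational curves with normal crossings, and the integers $c_v=-E\cdot E_v$ are non-negative with sum $e$. Root the tree at a vertex $o$ with $c_o>0$. By plumbing, enlarge a neighbourhood of $E$ with $e-1$ disjoint $(-1)$-curves, each crossing $E$ transversally at one smooth point: $c_v$ of them on $E_v$ for $v\neq o$, and $c_o-1$ on $E_o$.

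Once these curves are contracted, a vertex with $r$ children has self-intersection $-r-1$. So the $E_v$ can be contracted in turn as $(-1)$-curves, from the leaves to the root. The whole configuration therefore arises from point blowing-ups over a smooth germ $(S',p)$, the first of which creates $E_o$.

Blow up a point of $\PP^2$ and then a point of the exceptional curve, obtaining two exceptional curves $B_1,B_2$. Identify $(S',p)$ with the germ of this surface at $B_1\cap B_2$, in such a way that the directions of $B_1$ and $B_2$ are points of $E_o$ which are not blown up. Perform the above blowing-ups and contract $E$. The contraction is projective, because the resulting singularity is rational \cite{Art62}. We obtain a normal surface, mapping birationally to $\PP^2$, with a singular point isomorphic to $(X,Q)$. Its exceptional components come from $B_1$, $B_2$ and the $e-1$ added curves. All $e+1$ of these curves meet $E$, so their images pass through the singular point.
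\end{proof}

\end{document}
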